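# Symmetry of components in elliptic systems: the exact condition on the absorption coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina proved that every entire distributional solution $(u,v)$ of a family of elliptic systems satisfies $u=v$ when the absorption coefficient $\lambda(x)$ is bounded below by a positive constant. We replace this hypothesis by a necessary and sufficient one, for all continuous $\lambda\ge0$, in every dimension and for every superlinear exponent. We also determine explicitly which radial lower bounds on $\lambda$ suffice, and how large the set on which a lower bound fails may be.

## 1. Introduction

Fix $N\ge1$ and $\theta>1$. Put $\theta'=\theta/(\theta-1)$ and $t^{\langle q\rangle}=|t|^q\operatorname{sign}t$. A *weight* is a continuous function $\mathbb R^N\to[0,\infty)$. We consider

$$
\begin{cases}
-\Delta u+\alpha u^{\langle m\rangle}+\lambda u^{\langle\theta\rangle}=\beta|u|^s v^{\langle s+\gamma\rangle},\\
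-\Delta v+\alpha v^{\langle m\rangle}+\lambda v^{\langle\theta\rangle}=\beta|v|^s u^{\langle s+\gamma\rangle}
\end{cases}\qquad\text{in }\mathbb R^N, \tag{1}
$$

where $\alpha,\beta,\lambda$ are weights, $m,\gamma>0$ and $s\ge0$. Solutions are distributional, with $u,v\in L^{\max\{m,\theta,2s+\gamma\}}_{\rm loc}$. No sign or growth condition is imposed.

We say that $\lambda$ **forces symmetry** if, for all such $\alpha,\beta,m,s,\gamma$, every solution of (1) has $u=v$.

### Previous results

The main theorem of Farina [8, Theorem 2.1], stated for $\gamma\ge1$, says that $\lambda$ forces symmetry if $\inf\lambda>0$. Quittner and Souplet [18] and Montaru, Sirakov and Souplet [15] prove related results for positive solutions of systems with other structures.

Farina's proof reduces the problem to the inequality $\Delta w\ge\lambda w^\theta$. The best available conditions on $\lambda$ therefore come from the scalar literature.

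* Keller [10], Osserman [17] and Brezis [4] treat constant $\lambda$.
* Ni [16], Lin [12] and Cheng and Lin [5] allow decay, down to $|x|^{-2}$ and logarithmic refinements; see also [3, 9]. These are sufficient conditions on a radial minorant of $\lambda$ or on the spherical mean
$$\bar\lambda(r)=\Big(\operatorname{avg}_{|x|=r}\lambda^{-1/(\theta-1)}\Big)^{1-\theta}.$$
* The test function method of Mitidieri and Pohozaev [14] gives sufficient conditions involving integrals of $\lambda^{-1/(\theta-1)}$.
* For radial $\lambda$, the question is whether an Emden–Fowler equation has global increasing solutions. Kiguradze and Kvinikadze gave a sufficient condition, and Izobov and Rabtsevich gave necessary ones; see [11, §16] and [19].
* Marcus and Shishkov [13] found a sharp Dini condition for local a priori bounds when the weight degenerates along a straight line.

To my knowledge, no necessary and sufficient condition was known for general weights, even radial ones.

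### New results

For a positive weight $\Lambda$ and $0\le\varphi\in C_c^\infty(\mathbb R^N)$, put

$$
J_\Lambda(\varphi)=\int_{\{\varphi>0\}}\frac{((\Delta\varphi)^+)^{\theta'}}{(\Lambda\varphi)^{\theta'-1}},
\qquad
\operatorname{Cap}_\theta(\lambda)=\sup_{\Lambda\ge\lambda}\ \inf_{\varphi\ge1\text{ on }B_1}J_\Lambda(\varphi).
$$

The supremum is over positive weights. If $\lambda>0$, it is attained at $\Lambda=\lambda$. A *$\lambda$-subsolution* is a function $0\le w\in L^\theta_{\rm loc}(\mathbb R^N)$ with $\Delta w\ge\lambda w^\theta$ in distributions.

**Theorem 1 (arbitrary weights).** *For every weight $\lambda$ the following are equivalent:*

* (a) *$\lambda$ forces symmetry;*
* (b) *every $\lambda$-subsolution is zero;*
* (c) $\operatorname{Cap}_\theta(\lambda)=0$.

The implication (b)⇒(a) is Farina's argument, and for positive weights (c)⇒(b) is the test function argument. The main new point is that (c) is necessary. This is an analogue at infinity of the removability theorem of Baras and Pierre [2].

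By (b), forcing symmetry is preserved when $\lambda$ is increased or multiplied by a positive constant. The next two theorems identify the optimal explicit lower bounds.

Let $a\ge0$ be a locally bounded Borel function on $[0,\infty)$, and put $G(r,t)=\int_r^t\rho^{1-N}d\rho$. For $e,e'\in\{0,1\}$ define

$$
I_{e,e'}(r,R)=\int_r^R G(r,t)^{e\theta}\,G(t,R)^{1-e'}\,a(t)\,t^{N-1}dt .
$$

A *chain* is a bounded sequence $0=r_0<r_1<\cdots$ with labels $e_j\in\{0,1\}$, where $e_0=0$. Set

$$
K_\theta(a)=\sup_{\text{chains}}\ \sum_{j\ge0}\theta^{-j-1}\log I_{e_j,e_{j+1}}(r_j,r_{j+1}).
$$

The integrals are bounded along a chain, so each series has a sum in $[-\infty,\infty)$.

**Theorem 2 (radial lower bounds).** *A radial weight $a(|x|)$ forces symmetry if and only if $K_\theta(a)=+\infty$.*

This describes all radial functions that can replace Farina's constant lower bound. If $\lambda>0$, Hölder's inequality shows that the spherical mean of a $\lambda$-subsolution is a $\bar\lambda$-subsolution. Hence $K_\theta(\bar\lambda)=+\infty$ also suffices, and it is the weakest sufficient condition that depends only on $\bar\lambda$.

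Next we allow the lower bound to fail on sets of arbitrary shape. Let $A_k=\{2^k<|x|<2^{k+1}\}$ for $k\ge0$. Given numbers $b_k\ge0$ and a nonincreasing function $\mu:[1,\infty)\to(0,\infty)$, consider the hypothesis

$$
|\{x\in A_k:\lambda(x)<b_ke^{-\tau}\}|\le\mu(\tau)|A_k|\qquad(k\ge0,\ \tau\ge1). \tag{H}
$$

Let $b(r)=b_k$ on $[2^k,2^{k+1})$ and $b(r)=0$ on $[0,1)$.

**Theorem 3 (exceptional sets).** *Let $N\ge2$. Every weight satisfying* (H) *forces symmetry, provided that*

$$
\int_1^\infty\Big(\frac{\mu(\tau)}{\tau}\Big)^{1/N}d\tau<\infty \tag{D}
$$

*and*

$$
\sum_k4^kb_k=\infty\ \text{ if }N\ge3,\qquad K_\theta(b)=+\infty\ \text{ if }N=2. \tag{S}
$$

*Conversely, suppose that $(b_k)$ is bounded and $\inf_\tau\tau^N\mu(\tau)>0$. If* (D) *or* (S) *fails, some weight satisfying* (H) *does not force symmetry.*

In particular, integrability of a negative power of $\lambda$ can be replaced by integrability of a power of $\log\lambda$, with an optimal exponent.

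**Corollary 4 (integral test).** *Let $N\ge3$ and let $\lambda_k$ be the mean of $\lambda$ on $A_k$. Suppose that, for some $p>N-1$,*

$$
\sup_{k:\ \lambda_k>0}\ \frac1{|A_k|}\int_{A_k}\Big(\log^+\frac{\lambda_k}{\lambda}\Big)^p<\infty .
$$

*Then $\lambda$ forces symmetry if and only if $\int_{\mathbb R^N}\lambda(x)(1+|x|)^{2-N}dx=\infty$. This is false for $p=N-1$.*

**Example A.** Let $N\ge3$, $x=(x_1,x')$, $\sigma>0$ and $q\ge0$. The weight

$$
\lambda(x)=\frac{\exp\big(-\operatorname{dist}(x',\mathbb Z^{N-1})^{-\sigma}\big)}{(2+|x|)^2\log^q(2+|x|)}
$$

forces symmetry if and only if $\sigma<1$ and $q\le1$. Here $\bar\lambda\equiv0$, and no negative power of $\lambda$ is integrable on any $A_k$.

**Example B.** For $N\ge3$ and each $\theta_*>1$, there is a radial weight that forces symmetry exactly when $\theta>\theta_*$.

## 2. Preliminaries

We use Kato's inequality in the following form [4, Lemma A.1]: if $z,f\in L^1_{\rm loc}$ and $\Delta z\ge f$, then $\Delta z^+\ge f1_{\{z>0\}}$.

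Subsolutions are subharmonic. We always take the subharmonic representative, which is upper semicontinuous and locally bounded. Standard facts about subharmonic functions are in [1]. We need two further classical facts.

**(F1)** Let $w$ be a $\lambda$-subsolution near $\overline{B_R}$. Let $y\ge0$ be continuous in $B_R$, with $\Delta y=\lambda y^\theta$ and $y\to\infty$ at $\partial B_R$. Then $w\le y$. Indeed, by Kato's inequality $(w-y)^+$ is subharmonic, and it has compact support.

**(F2)** Let $\Lambda$ be a positive weight. By the Keller–Osserman bound [10, 17], the equation $\Delta U=\Lambda U^\theta$ has a positive solution $U_R$ in $B_R$ that tends to infinity at $\partial B_R$. It lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$. By (F1), as $R\to\infty$ the functions $U_R$ decrease to an entire solution $U$ that dominates every $\Lambda$-subsolution. By the strong maximum principle, either $U>0$ or $U\equiv0$.

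The next lemma handles the zeros of $\lambda$.

**Lemma 5.** *If there is a nonzero $\lambda$-subsolution, then $\Delta U=\Lambda U^\theta$ has a positive entire solution for some positive weight $\Lambda\ge\lambda$. If $\lambda>0$, one can take $\Lambda=\lambda$.*

*Proof.* The last assertion is (F2). In general, let $w$ be the subsolution. If $w$ is constant, then $\lambda\equiv0$ and we replace $w$ by $|x|^2$. So we may assume that $w$ is nonconstant. Being nonnegative, it is then not harmonic.

Let $\sigma\ne0$ be the restriction of the measure $\Delta w$ to a ball. Let $\Pi$ be its convolution with the radial fundamental solution, so that $\Delta\Pi=\sigma$. Both $\Pi$ and $w-\Pi$ are subharmonic and $w\ge0$, so $\Pi$ is locally bounded. Put

$$
Q(x)=G\big(1,\sqrt{1+|x|^2}\big),\qquad \Delta Q=N(1+|x|^2)^{-1-N/2}>0 .
$$

If $N\ge3$, both $\Pi$ and $Q$ are bounded. If $N\le2$, the ratio $\Pi/Q$ has a positive limit at infinity. In either case $P=\Pi+C-\delta Q\ge0$ for suitable $C,\delta>0$.

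Choose $\varepsilon\in(0,\frac12)$ such that $z=(w-\varepsilon P)^+$ is nonzero. Choose a positive weight $\eta$ with $\eta w^\theta\le2\varepsilon\delta\Delta Q$, and let $\Lambda=\lambda+\eta$. Then

$$
\Delta(w-\varepsilon P)=\Delta w-\varepsilon\sigma+\varepsilon\delta\Delta Q\ge\tfrac12\Lambda w^\theta .
$$

Since $z\le w$, Kato's inequality gives $\Delta z\ge\frac12\Lambda z^\theta$. A positive multiple of $z$ is therefore a $\Lambda$-subsolution, and (F2) applies. ∎

## 3. Proof of Theorem 1

**(b)⇒(a).** Subtracting the equations gives

$$
\Delta(u-v)=\alpha\big(u^{\langle m\rangle}-v^{\langle m\rangle}\big)+\lambda\big(u^{\langle\theta\rangle}-v^{\langle\theta\rangle}\big)+\beta|uv|^s\big(u^{\langle\gamma\rangle}-v^{\langle\gamma\rangle}\big).
$$

The right side is locally integrable, and on $\{u>v\}$ it is at least $2^{1-\theta}\lambda(u-v)^\theta$. By Kato's inequality, $\frac12(u-v)^+$ is a $\lambda$-subsolution. Thus $u\le v$, and likewise $v\le u$.

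**If (b) fails, then (a) and (c) fail.** Take $\Lambda$ and $U$ from Lemma 5. The pair $(U,0)$ solves (1) with $m=\theta$, $\alpha=\Lambda-\lambda$, any $s>0$, and any $\beta,\gamma$. So (a) fails.

Let $0\le\varphi\in C_c^\infty$ with $\varphi\ge1$ on $B_1$. Since $\Delta\varphi=0$ a.e. on $\{\varphi=0\}$, Hölder's inequality gives

$$
\int\Lambda U^\theta\varphi=\int U\Delta\varphi\le\Big(\int\Lambda U^\theta\varphi\Big)^{1/\theta}J_\Lambda(\varphi)^{1/\theta'} .
$$

Hence $J_\Lambda(\varphi)\ge\int_{B_1}\Lambda U^\theta>0$, and (c) fails.

**(b)⇒(c).** Let $\Lambda\ge\lambda$ be a positive weight. By (b), the functions $U_R$ of (F2) decrease to zero. Fix $R\ge4$ and put $V=2\Lambda U_R^{\theta-1}$. For $3<\rho<R$, solve

$$
-\Delta\varphi_\rho+V\varphi_\rho=1_{B_1}\ \text{ in }B_\rho,\qquad\varphi_\rho=0\ \text{ on }\partial B_\rho,
$$

and extend $\varphi_\rho$ by zero. These functions are nonnegative and increase with $\rho$.

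On $B_3$ we have $V\le2\Lambda U_4^{\theta-1}\le V_0$ for a constant $V_0$. Comparison with the same problem for $-\Delta+V_0$ in $B_3$ gives $\varphi_\rho\ge c_0>0$ on $B_2$, with $c_0$ independent of $\rho$ and $R$.

Green's formula gives

$$
\int_{B_\rho}\Lambda U_R^\theta\varphi_\rho+\int_{\partial B_\rho}U_R\,|\partial_n\varphi_\rho|=\int_{B_1}U_R. \tag{2}
$$

Let $\rho\uparrow R$ and put $\varphi=\lim\varphi_\rho$. Then $\int\Lambda U_R^\theta\varphi\le\int_{B_1}U_R$. On $B_R$, both $U_R$ and $\Lambda$ have positive lower bounds and $\Lambda$ is bounded. So $\varphi$, $V\varphi$ and $V^{\theta'}\varphi$, extended by zero, are integrable.

Since $U_R\to\infty$ at $\partial B_R$, (2) also gives $\int_{\partial B_\rho}|\partial_n\varphi_\rho|\to0$. The surface measure in $\Delta\varphi_\rho$ thus disappears in the limit, and

$$
\Delta\varphi=V\varphi-1_{B_1}\le V\varphi\quad\text{in }\mathcal D'(\mathbb R^N).
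$$

Let $\zeta_\varepsilon$ be a standard mollifier and $\psi_\varepsilon=\zeta_\varepsilon*\varphi\in C_c^\infty$. By Hölder's inequality,

$$
((\Delta\psi_\varepsilon)^+)^{\theta'}\le\big(\zeta_\varepsilon*(V\varphi)\big)^{\theta'}\le\psi_\varepsilon^{\theta'-1}\,\zeta_\varepsilon*(V^{\theta'}\varphi).
$$

Therefore

$$
\limsup_{\varepsilon\to0}J_\Lambda(\psi_\varepsilon)\le\int\Lambda^{1-\theta'}V^{\theta'}\varphi=2^{\theta'}\int\Lambda U_R^\theta\varphi\le2^{\theta'}\int_{B_1}U_R .
$$

For small $\varepsilon$ we have $\psi_\varepsilon/c_0\ge1$ on $B_1$, and $J_\Lambda$ is homogeneous of degree one. Letting $R\to\infty$ proves (c). ∎

## 4. Proof of Theorem 2

Let $a\ge0$ be locally bounded and Borel. For $\xi>0$, let $y=y_\xi$ solve

$$
(r^{N-1}y')'=r^{N-1}a(r)y^\theta,\qquad y(0)=\xi,\quad y'(0)=0,
$$

on its maximal interval $[0,R_\xi)$. The solution is $C^1$ and nondecreasing, and it tends to infinity at $R_\xi$ if $R_\xi<\infty$.

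Put $X_0=y$, $X_1=r^{N-1}y'$ and $d\nu=a(t)t^{N-1}dt$. Let $h_r(t)=X_0(r)+X_1(r)G(r,t)$ for $r>0$, and $h_0=\xi$. For $r<R<R_\xi$, integration gives

$$
X_0(R)=h_r(R)+\int_r^RG(t,R)\,y^\theta d\nu,\qquad X_1(R)=X_1(r)+\int_r^Ry^\theta d\nu. \tag{3}
$$

In particular, by continuity,

$$
(2\xi)^\theta I_{0,0}(0,R)<\xi\quad\Longrightarrow\quad R_\xi>R\ \text{ and }\ y_\xi<2\xi\text{ on }[0,R]. \tag{4}
$$

**Proposition 6.** *Write $K=K_\theta(a)$. If $R_\xi=\infty$, then $\xi\le e^{-K}$. If $R_\xi<\infty$, then $\xi\ge4^{-(\theta+1)/(\theta-1)}e^{-K}$. Hence some $y_\xi$ is global if and only if $K<+\infty$.*

*Proof.* For a chain, write $Z_j=X_{e_j}(r_j)$ and $I_j=I_{e_j,e_{j+1}}(r_j,r_{j+1})$.

Suppose that $R_\xi=\infty$, and take any chain. For $t\ge r_j$ we have $y(t)\ge h_{r_j}(t)\ge Z_jG(r_j,t)^{e_j}$. So (3) gives $Z_{j+1}\ge I_jZ_j^\theta$, and

$$
\theta^{-n}\log Z_n\ge\log\xi+\sum_{j<n}\theta^{-j-1}\log I_j .
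$$

The chain is bounded, so $(Z_n)$ is bounded above. Letting $n\to\infty$ and taking the supremum over chains gives $\log\xi+K\le0$.

Suppose now that $R_\xi<\infty$. Put $r_0=0$, and let $r_{j+1}$ be the first point after $r_j$ at which $y=2h_{r_j}$. It exists and is less than $R_\xi$, because $y$ blows up while $h_{r_j}$ stays bounded. At this point $y'\ge2h_{r_j}'$, that is, $X_1(r_{j+1})\ge2X_1(r_j)$. By (3), for both values of $e'$,

$$
X_{e'}(r_{j+1})\le2\int_{r_j}^{r_{j+1}}G(t,r_{j+1})^{1-e'}y^\theta d\nu .
$$

On this interval, $y^\theta\le(2h_{r_j})^\theta\le4^\theta\sum_eX_e(r_j)^\theta G(r_j,t)^{e\theta}$. Only $e=0$ occurs when $j=0$. Thus for each $e'$ there is an $e$ such that

$$
X_{e'}(r_{j+1})\le4^{\theta+1}I_{e,e'}(r_j,r_{j+1})\,X_e(r_j)^\theta .
$$

For each $n$, choosing labels backwards gives $e_n,\dots,e_0=0$ with $Z_{j+1}\le4^{\theta+1}I_jZ_j^\theta$ for all $j<n$. By compactness of $\{0,1\}^{\mathbb N}$, a single sequence of labels works for all $j$. For this chain,

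$$
\theta^{-n}\log Z_n\le\log\xi+\sum_{j<n}\theta^{-j-1}\log I_j+\frac{\theta+1}{\theta-1}\log4 .
$$

For $n\ge1$ we have $Z_n\ge\min\{\xi,X_1(r_1)\}>0$. Letting $n\to\infty$ gives the second bound. ∎

Now let $a$ be continuous. If $K<+\infty$, a global solution $y_\xi(|x|)$ is a nonzero subsolution. If $K=+\infty$, every $y_\xi$ blows up, so by (F1) every subsolution satisfies $w\le y_\xi(|x|)$ in $B_{R_\xi}$. Letting $\xi\to0$ and using (4) gives $w=0$. Theorem 2 now follows from Theorem 1. ∎

## 5. Sufficiency in Theorem 3

For a subsolution $w$, put $M(r)=\max_{|x|\le r}w=\max_{|x|=r}w$. Part (i) of the next lemma adapts Domar's level set argument for subharmonic functions [6, 7].

**Lemma 7.** *Assume* (D), *and let $A=A_0$ and $\omega\ge0$. Let $w$ be a $\lambda$-subsolution, where*

$$|A\cap\{\lambda<\omega e^{-\tau}\}|\le\mu(\tau)|A|\qquad(\tau\ge1).$$

*Put $H=M(3/2)$. Let $\ell(|x|)$ be the harmonic function in $A$ with $\ell(1)=M(1)$ and $\ell(2)=M(2)$. There are $c,C>0$, depending only on $N,\theta,\mu$, such that*

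$$
\text{(i)}\quad \omega H^{\theta-1}\le C,\qquad\qquad\text{(ii)}\quad \ell(3/2)-H\ge c\,\omega H^\theta .
$$

*Proof.* By the maximum principle, $w\le\ell$ in $A$. This settles the case $\omega=0$. Otherwise, replacing $(w,\lambda)$ by $(\omega^{1/(\theta-1)}w,\lambda/\omega)$, we may assume $\omega=1$.

(i) Put $\kappa=\frac{\theta-1}{2}\log2$ and

$$
E_j=\{x\in A:\ 2^{j-1}\le w<2^{j+1},\ \lambda<e^{-\kappa j}\}.
$$

Suppose that $w(x)\ge2^j$ and that $w<2^{j+1}$ on $B(x,2r)\subset A$. By the mean value inequality, the set $F=B(x,r)\cap\{w\ge2^{j-1}\}$ has measure at least $|B(x,r)|/4$. Testing $\Delta w\ge\lambda w^\theta$ with a cutoff function gives

$$
e^{-\kappa j}2^{(j-1)\theta}|F\setminus E_j|\le\int_{B(x,r)}\lambda w^\theta\le C2^jr^{N-2}.
$$

Hence $r^N\le C|E_j|+Ce^{-\kappa j}r^{N-2}$, and so $r\le C(|E_j|^{1/N}+e^{-\kappa j/2})$.

Put $d_j=C_1(|E_j|^{1/N}+e^{-\kappa j/2})$, with $C_1=C_1(N,\theta)$ large. We have shown:

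$$
\text{if }w(x)\ge2^j\text{ and }B(x,d_j)\subset A,\text{ then }w\ge2^{j+1}\text{ somewhere in }B(x,d_j). \tag{5}
$$

Each point lies in at most two of the sets $E_j$. For $\kappa n\ge2$ it follows that $\sum_{j\ge n}|E_j|\le2\mu(\kappa n)|A|$. By Hölder's inequality,

$$
\sum_{n\le j<2n}|E_j|^{1/N}\le Cn^{1-1/N}\mu(\kappa n)^{1/N}\le C\int_{\kappa n/2}^{\kappa n}\Big(\frac{\mu(\tau)}\tau\Big)^{1/N}d\tau .
$$

Sum this over $n,2n,4n,\dots$. By (D), there is $n=n(N,\theta,\mu)$ with $\sum_{j\ge n}d_j<1/2$.

If $H\ge2^n$, start from a maximum point of $w$ on $|x|=3/2$ and apply (5) repeatedly. All the balls stay in $A$, so $w$ is unbounded on $A$. This contradicts local boundedness. Hence $H<2^n$.

(ii) Choose $x_0$ with $|x_0|=3/2$ and $w(x_0)=H$, and let $B=B(x_0,1/4)$. The function $\ell(r)$ is nonnegative, nondecreasing and concave, so $\ell\ge H/2$ on $B$.

The function $z=\ell-w\ge0$ satisfies $-\Delta z\ge\lambda w^\theta$ in $A$. The mean value inequality and the Riesz decomposition in $B(x_0,1/2)$ give

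$$
z(x_0)\ge c\int_B(z+\lambda w^\theta).
$$

By (D), $\mu(\tau)\to0$. So there is $\tau_0=\tau_0(N,\mu)$ such that $\lambda\ge e^{-\tau_0}$ on at least half of $B$. At each such point, either $z\ge H/4$ or $\lambda w^\theta\ge e^{-\tau_0}(H/4)^\theta$. Thus $z(x_0)\ge c\min\{H,H^\theta\}$, and (ii) follows from (i). ∎

Now assume (H) and (D), and let $w$ be a nonzero $\lambda$-subsolution. By Theorem 1, it suffices to show that (S) fails. Lemma 7 applies to $w(2^kx)$ with

$$\omega_k=4^kb_k,\qquad H_k=M(\tfrac32\,2^k).$$

**The case $N\ge3$.** By (ii), $H_{k+1}\ge M(2^{k+1})\ge H_k(1+c\,\omega_kH_k^{\theta-1})$. For large $k$ we have $H_k>0$, and $\omega_kH_k^{\theta-1}$ is bounded by (i). Hence

$$
H_k^{1-\theta}-H_{k+1}^{1-\theta}\ge c'\omega_k .
$$

Summing gives $\sum\omega_k<\infty$.

**The case $N=2$.** By Proposition 6, it suffices to find a global $y_\xi$ for $a=b$. If $w$ is constant, (ii) gives $b=0$ and there is nothing to prove.

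Otherwise $f(t)=M(e^t)$ is convex, nondecreasing and nonconstant. Let $t_k=k\log2$, and let $T_k$ be the right tangent line of $f$ at $t_k$. Fix $k_0$ such that $f(t_{k_0})>0$ and $T_{k_0}$ has positive slope.

The function $f-T_k$ is convex and nonnegative, and it vanishes at $t_k$. In the variable $t$, the function $\ell$ is the chord of $f$. So (ii) implies $(f-T_k)(t_{k+1})\ge c\,\omega_kH_k^\theta$. By convexity, the slope of $f-T_k$ at $t_{k+1}$ obeys the same bound. Hence

$$
T_{k+1}(t)-T_k(t)\ge c\,\omega_kH_k^\theta\,(1+t-t_{k+1})\qquad(t\ge t_{k+1}). \tag{6}
$$

Also $T_k\le2H_k$ on $[t_k,t_{k+1}]$, because $T_k(t_k)\ge0$ and $T_k(t_k+\log\frac32)\le H_k$.

By (i), we can fix $\varepsilon>0$ so small that, for all $k$,

$$
4\omega_k(4\varepsilon H_k)^\theta\le\varepsilon\min\{H_k,\ c\,\omega_kH_k^\theta\}. \tag{7}
$$

The function $Y(t)=y_\xi(e^t)$ satisfies $Y''\le4\omega_kY^\theta$ on $[t_k,t_{k+1}]$. Let $S_k$ be its tangent line at $t_k$. We claim that for small $\xi$ and all $k\ge k_0$, the solution $Y$ exists up to $t_k$ and $S_k\le\varepsilon T_k$ on $[t_k,\infty)$.

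For $k=k_0$ this follows from (3) and (4). Assume it for $k$. On $[t_k,t_{k+1}]$, as long as $Y\le4\varepsilon H_k$, (7) gives $Y\le S_k+\varepsilon H_k\le3\varepsilon H_k$. So this bound persists up to $t_{k+1}$. For $t\ge t_{k+1}$, (6) and (7) then give

$$
S_{k+1}(t)-S_k(t)=\int_{t_k}^{t_{k+1}}(t-\tau)Y''(\tau)\,d\tau\le\varepsilon\big(T_{k+1}(t)-T_k(t)\big).
$$

This proves the claim, so $y_\xi$ is global. ∎

## 6. Necessity in Theorem 3

### When (S) fails

There is a global $y_\xi$ for $a=b$. For $N=2$ this is Proposition 6. For $N\ge3$ it follows from (4), since $I_{0,0}(0,R)\le C\sum4^kb_k$ for all $R$.

Define a weight by

$$\lambda(x)=b_k\min\Big\{1,\frac{\operatorname{dist}(x,\partial A_k)}{\varepsilon2^k}\Big\}\quad\text{on }A_k,$$

and $\lambda=0$ elsewhere. The set in (H) has measure at most $C\varepsilon e^{-\tau}|A_k|$, so (H) holds for small $\varepsilon$. Since $\lambda\le b(|x|)$, the function $y_\xi(|x|)$ is a nonzero $\lambda$-subsolution.

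### When (D) fails

We build a subsolution supported in a thin chain of balls.

**Lemma 8.** *There is $L=L(N)\ge2$ with the following property. Suppose that $0<r_j\le1$ and $r_j/2\le r_{j+1}\le r_j$ for $j\ge1$, and that $\sum r_j=\infty$. Then there are a locally finite family of balls $D_j$ of radii $r_j$, centred on the first coordinate axis, and a smooth $w\not\equiv0$ such that*

$$
\Delta w\ge w,\qquad0\le w\le\sum_jL^j1_{D_j}.
$$

*Proof.* Put $\chi=1-|x|^2$. Let $g=e^{-\Gamma/\chi}$ in $B_1$ and $g=0$ elsewhere. In $B_1$,

$$
\Delta g=g\chi^{-4}\big(4\Gamma^2|x|^2-2\Gamma N\chi^2-8\Gamma|x|^2\chi\big).
$$

For large $\Gamma=\Gamma(N)$, it follows that $\Delta g\ge2g-C_01_{B_{1/8}}$ for some $C_0$. Choose $L\ge2$ with $Lg\ge C_0$ on $B_{3/4}$.

Place centres $z_j$ in increasing order on the axis, with $|z_{j+1}-z_j|=r_{j+1}/2$. Then $|z_j|\to\infty$. Put $D_j=B(z_j,r_j)$ and $g_j(x)=g((x-z_j)/r_j)$. Since $B(z_j,r_j/8)\subset B(z_{j+1},3r_{j+1}/4)$ and $r_{j+1}\le r_j$,

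$$
\Delta g_j\ge2r_j^{-2}g_j-Lr_{j+1}^{-2}g_{j+1}.
$$

The locally finite sum $w=\sum L^jg_j$ therefore satisfies $\Delta w\ge\sum L^jr_j^{-2}g_j\ge w$. ∎

Suppose that (D) fails. We may assume $\mu(\tau)\to0$. Otherwise replace $\mu$ by $\min\{\mu,\tau^{1-N}\}$, for which (D) still fails and $\inf\tau^N\mu>0$ still holds. Put

$$
\kappa=\max\{1,(\theta-1)\log L\},\qquad\mu_i=\mu(4\kappa i),\qquad\rho_j=\Big(\sum_{i\ge j}\frac{\mu_i-\mu_{i+1}}{i}\Big)^{1/N}.
$$

The sequence $(\rho_j)$ is positive and nonincreasing. Exchanging the order of summation gives $\sum_{j\ge n}\rho_j^N\le\mu_n$.

We claim that $\sum\rho_j=\infty$. Let $\delta_i=\mu_{2^i}-\mu_{2^{i+1}}$. Then $\delta_i\le2^{i+1}\rho_{2^i}^N$ and $\mu_{2^l}^{1/N}\le\sum_{i\ge l}\delta_i^{1/N}$. Since (D) fails and $N\ge2$,

$$
\infty=\sum_l2^{l(1-1/N)}\mu_{2^l}^{1/N}\le C\sum_i2^{i(1-1/N)}\delta_i^{1/N}\le C\sum_i2^i\rho_{2^i}.
$$

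The claim follows by Cauchy condensation.

For small $\varepsilon$, the radii $r_j=\varepsilon\max_{i\le j}2^{i-j}\rho_i$ satisfy the hypotheses of Lemma 8. They also satisfy $r_j\le\varepsilon\max\{\rho_{\lceil j/2\rceil},2^{-j/2}\rho_1\}$. Using $\mu(\tau)\ge c\tau^{-N}$, we get

$$
\sum_{j\ge n}r_j^N\le\varepsilon^N\big(2\mu(2\kappa n)+C2^{-n}\big)\le C\varepsilon^N\mu(2\kappa n). \tag{8}
$$

Take $w$ from Lemma 8 and put $\lambda_*=(1+w)^{1-\theta}$. Then $0<\lambda_*\le1$ and $\Delta w\ge w\ge\lambda_*w^\theta$. So $\lambda_*$ does not force symmetry.

Outside $\bigcup_{j\ge n}D_j$ we have $1+w\le L^n$, and hence $\lambda_*\ge e^{-\kappa n}$. Outside all the balls, $\lambda_*=1$. Given $\tau\ge1$, take $n=\max\{1,\lfloor\tau/\kappa\rfloor\}$. Then $\{\lambda_*<e^{-\tau}\}\subset\bigcup_{j\ge n}D_j$ and $\tau\le2\kappa n$. For small $\varepsilon$, (8) gives

$$
|\{x\in\mathbb R^N:\lambda_*(x)<e^{-\tau}\}|\le\mu(\tau)|A_0|\qquad(\tau\ge1). \tag{9}
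$$

The smooth positive weight $(1+\sup_kb_k)\lambda_*$ thus satisfies (H) and does not force symmetry. ∎

## 7. Consequences and examples

**Proof of Corollary 4.** By Chebyshev's inequality, (H) holds with $b_k=\lambda_k$ and $\mu=C\tau^{-p}$. Condition (D) holds because $p>N-1$. Divergence of the integral is equivalent to (S), so it implies symmetry by Theorem 3.

The converse is classical and holds for every weight. If the integral converges, the Newtonian potential $P\ge0$ of $\lambda$ is locally bounded. By Kato's inequality, $(\varepsilon-\varepsilon^\theta P)^+$ is a subsolution, and it is nonzero for small $\varepsilon$.

For $p=N-1$, take $\mu=\tau^{1-N}(1+\log\tau)^{-2}$, for which (D) fails, and the weight $\lambda_*$ of Section 6. Since $\lambda_*\le1$ and $\int_1^\infty\tau^{N-2}\mu\,d\tau<\infty$, (9) gives the hypothesis with $p=N-1$. Also $\lambda_*\ge1/e$ off a set of finite measure, so the integral in the corollary diverges. Yet $\lambda_*$ does not force symmetry. ∎

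**Example A.** Hypothesis (H) holds with $b_k=c4^{-k}(k+1)^{-q}$ and $\mu=C\tau^{-(N-1)/\sigma}$. So Theorem 3 applies when $\sigma<1$ and $q\le1$. If $q>1$, the integral in Corollary 4 converges and symmetry fails.

If $\sigma\ge1$, use Lemma 8 with $r_j=\varepsilon/j$. If $n$ is the last index with $x\in D_n$, then $w(x)\le L^{n+1}$ and $\lambda(x)\le Ce^{-n/\varepsilon}$. For small $\varepsilon$ the function $\lambda w^{\theta-1}$ is therefore bounded, and a positive multiple of $w$ is a subsolution.

**Example B.** Put $\delta_k=\exp(-\theta_*^k)$ and $\eta(t)=(t(1-t))^+$, and define

$$
a(r)=\sum_{k\ge0}4^{-k}\delta_k^{-1}\,\eta\Big(\frac{2^{-k}r-1}{\delta_k}\Big).
$$

For $k>n$, take the chain $0,2^n,2^{n+1},\dots,2^k$, followed by the points $2^k(1+\delta_k(1-2^{-i}))$, $i\ge1$. Let all labels be $0$. The first integral is at least $cn$, the next $k-n$ are at least $c$, and the remaining ones are at least $c\delta_k8^{-i}$. Hence

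$$
K_\theta(a)\ge\theta^{-1}\log n-C-C\theta^{n-k}\theta_*^k .
$$

If $\theta>\theta_*$, let $k\to\infty$ and then $n\to\infty$ to get $K_\theta(a)=+\infty$.

If $\theta\le\theta_*$, put $W_k=y_\xi(2^k)+2^ky_\xi'(2^k)$. By (3), there is a constant $C_2$ with the following property. If $C_2\delta_kW_k^{\theta-1}<1$, then $y_\xi\le2W_k$ on $[2^k,2^k(1+\delta_k)]$, the solution reaches $2^{k+1}$, and $W_{k+1}\le C(W_k+W_k^\theta)$.

Given $n$, choose $\xi$ so small that $W_n\le1$. As long as the smallness condition holds, we have $W_k\le\exp(C\theta^{k-n})$. Since $\delta_k\le\exp(-\theta^k)$, for large $n$ this bound in turn implies the smallness condition for every $k\ge n$. Thus $y_\xi$ is global, and symmetry fails.

Finally, Farina's Liouville theorem [8, Theorem 2.2(i)] assumes $\inf(\lambda-\beta)>0$. It too has an exact form.

**Corollary 9.** *Let $\theta=2s+\gamma$ and $\lambda\ge\beta$. System* (1) *has only the zero solution, for all $\alpha$ and $m$, if and only if $\operatorname{Cap}_\theta(\lambda-\beta)=0$.*

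*Proof.* If the capacity vanishes, then $\lambda\ge\lambda-\beta$ forces symmetry, so $u=v$. By Kato's inequality, $u^+$ and $u^-$ are $(\lambda-\beta)$-subsolutions, and so they vanish. If the capacity is positive, Theorem 1 and Lemma 5 give $\Lambda\ge\lambda-\beta$ and $U>0$ with $\Delta U=\Lambda U^\theta$. Then $(U,U)$ solves (1) with $m=\theta$ and $\alpha=\Lambda-\lambda+\beta$. ∎
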